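# A cut-and-paste proof of the G-signature theorem for Witt spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banagl, Leichtnam and Piazza extended the Atiyah–Segal–Singer $G$-signature formula to Witt spaces with normally non-singular fixed set, using analysis on stratified spaces and equivariant KK-theory. We give a short topological proof, valid for all compact Lie groups. It uses no elliptic operators and no K-theory, and it does not assume the smooth $G$-signature theorem. It also needs neither a finite $G$-CW structure nor a complex structure on the normal bundle.

## 1. Introduction

### The theorem

A *Witt space* is a compact oriented Thom–Mather pseudomanifold, possibly with collared boundary, whose even-dimensional links have no rational intersection homology in the middle degree. Intersection homology $IH_*$ has lower middle perversity and, unless stated otherwise, complex coefficients. Groups act continuously, by orientation-preserving automorphisms of Thom–Mather spaces.

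Let a compact Lie group $G$ act on a Witt space $X$ of dimension $2m$. The space $V=IH_m(X)$ carries the invariant Hermitian form $i^{m^2}\,a\cdot\bar b$, where the dot is the intersection product. Split $V$ invariantly and orthogonally into a positive part $V_+$, a negative part $V_-$ and the radical. Put
$$\operatorname{Sign}(g,X)=\operatorname{tr}(g_*|V_+)-\operatorname{tr}(g_*|V_-).$$
This is the definition of [AS, §6] and [BLP, §5], with both parities of $m$ treated at once. It depends only on the closed subgroup generated by $g$. So we assume that this subgroup is $G$.

The fixed set $X^g$ is *equivariantly strongly normally non-singular* [BLP, §2] if it is the zero section of a Thom–Mather $G$-vector bundle $E$ that is equivariantly identified, as a Thom–Mather space, with an open neighbourhood of $X^g$. A *Thom–Mather vector bundle* is one with local trivializations that are isomorphisms of Thom–Mather spaces.

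Over a component $F$ of $X^g$ we then have
$$E_F=\bigoplus_{0<\theta\le\pi}E_F(\theta).\tag{1}$$
For $\theta<\pi$, the bundle $E_F(\theta)$ is complex and $g$ acts on it by $e^{i\theta}$. On $E_F(\pi)$ it acts by $-1$, and this bundle has even rank because $g$ preserves the orientation.

Suppose that $E_F(\pi)$ is oriented. Give the other summands their complex orientations, and orient $F$ so that base and fibre together give the orientation of $X$. Near $F$, the space $X$ is locally a product of $F$ with a Euclidean space. Hence the links of $F$ are links of $X$, and $F$ is an even-dimensional Witt space. Define
$$C(E_F)=\prod_{0<\theta\le\pi}\ \prod_{x}\frac{e^{i\theta}e^{2x}+1}{e^{i\theta}e^{2x}-1}\ \in H^{\mathrm{even}}(F;\mathbb C).$$
For $\theta<\pi$, the variable $x$ runs over the Chern roots of $E_F(\theta)$. For $\theta=\pi$ it runs over the formal roots of the oriented bundle $E_F(\pi)$. That factor is $\prod\tanh x$, the Euler class times a series in the Pontryagin classes.

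Let $L_*(F)$ be the Goresky–MacPherson–Siegel homology $L$-class.

**Theorem.** *Let a compact Lie group $G$, topologically generated by $g$, act on a closed even-dimensional Witt space $X$. Suppose that $X^g$ is equivariantly strongly normally non-singular and that each $E_F(\pi)$ is orientable. Then*
$$\operatorname{Sign}(g,X)=\sum_F\big\langle C(E_F),\,L_*(F)\big\rangle .\tag{2}$$

**Conventions.** In [BLP] the formula has $x$ in place of $2x$ and $\sum_j2^jL_{2j}$ in place of $L_*$. These two changes cancel.

The factor printed in [BLP] for each root also has the opposite sign. This corresponds to orienting $E_F$ by its conjugate complex structure. With the usual complex orientation, the sign must be ours, which is that of [AS]. For example, let $g=\operatorname{diag}(1,1,\lambda)$ act on $\mathbb{CP}^2$ and put $c=\frac{\lambda+1}{\lambda-1}$. Then (2) reads $1=(1-c^2)+c^2$, and the opposite sign would negate only the first term.

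### Earlier work

The smooth case is due to Atiyah, Segal and Singer [ASe, AS]. For finite groups acting on manifolds there are bordism proofs by Ossa and by Gilmer [Gi]; see also Gordon [Go]. Ossa used elliptic operators to show that $\operatorname{Sign}(g,X)=0$ when $g$ has no fixed points. Gilmer made this step topological.

For finite groups acting on Witt spaces, Cappell, Shaneson and Weinberger [CSW] outlined a $G$-signature theorem in equivariant $KO[\frac12]$-homology.

Formula (2) is Theorem 1.1 of Banagl, Leichtnam and Piazza [BLP]. They assume in addition that $X$ has the $G$-homotopy type of a finite $G$-CW complex and that each $E_F(\pi)$ has an invariant complex structure. They remark that an invariant spin$^c$ structure would suffice. Their proof follows Rosenberg [R]. It uses the signature operator of a wedge metric, Cheeger's Hodge theorem, Gysin maps and localization in equivariant KK-theory, a bivariant Chern character, and the Moscovici–Wu theorem.

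Banagl [B2] has since constructed equivariant $L$-classes for finite groups, proving bordism invariance of the equivariant signature along the way. Aligholi [A] showed that these classes are supported on the fixed set. Both papers build on [BLP]. I know of no earlier proof of (2) at the generality of [BLP] other than theirs.

### What is new

The proof below is topological. It drops the $G$-CW hypothesis and weakens the complex structure to an orientation.

The plan is the classical one of Conner–Floyd [CF], Ossa and Gilmer: compare the fixed data, up to bordism, with those of examples. Two short arguments make it work for Witt spaces.

* Lemma 3 proves the vanishing for fixed-point-free maps from Novikov additivity alone.
* Lemma 5 reduces singular fixed data to standard data by pulling back a *smooth* bordism. No knowledge of Witt bordism groups is needed.

The examples are blown-up products of Fermat curves, and a continuity argument passes from finite to compact groups. No result of [BLP] is used. Their transversality criterion for normal non-singularity, which supplies examples, is a separate result and is not discussed here.

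## 2. Standard facts

We use the following classical facts. All the cited results are non-equivariant.

A continuous map $f$ from a Thom–Mather space to a manifold is *controlled* if it is smooth on strata and $f\circ\pi_S=f$ near each stratum $S$, where $\pi_S$ is the tubular retraction. Transversality and regular values are meant stratum by stratum. By Sard's theorem, regular values are dense. Near a boundary, all maps, bundles and actions are taken independent of the collar coordinate.

**(A) Controlled maps** [V, §1]. Every open cover has a subordinate controlled partition of unity. Hence continuous maps to manifolds can be approximated by controlled ones.

The preimage of a closed submanifold under a transverse controlled map is a Thom–Mather space, with the restricted control data. Near a stratum $S$ it is a union of fibres of $\pi_S$, so its links are links of the source. It therefore inherits the pseudomanifold and Witt conditions. So does a product with a manifold.

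**(B) Cutting and gluing** [M, §§9–10], [V, Thm. 2.6]. A regular level $f=c$ of a controlled function on a closed Witt space has a bicollar. It is given by the flow of any controlled vector field lifting $d/dt$ near that level. If a finite group $G$ preserves $f$, we can average the vector field. Then $\{f\ge c\}$ and $\{f\le c\}$ are Witt $G$-spaces with equivariant collars. Conversely, Witt $G$-spaces can be glued along an equivariant isomorphism of their boundaries.

**(C) Intersection homology** [GM, S, F]. It has exact sequences of pairs, excision, invariance under stratum-preserving homotopy, and a Künneth isomorphism for products with manifolds. For a Witt space $A$, the groups are finite-dimensional and the intersection pairing
$$IH_j(A)\times IH_{\dim A-j}(A,\partial A)\to\mathbb C$$
is perfect. As for manifolds, it is compatible with codimension-zero inclusions, boundary maps and products.

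**(D) The definition of $L_*$** [GM, S], [B1]. Let $F$ be a closed even-dimensional Witt space and let $v\in H^{2j}(F;\mathbb Q)$. Take $r$ large and even, and write $u_r\in H^r(S^r)$ for the generator. If $\psi:F\times S^r\to S^{2j+r}$ is controlled and $\psi^*u_{2j+r}=v\times u_r$, then
$$\langle v,L_*(F)\rangle=\operatorname{Sign}\psi^{-1}(p)$$
for every regular value $p$.

By Serre's theorem on cohomotopy, such a $\psi$ exists after $v$ is multiplied by a positive integer. This existence statement also holds on Witt spaces with boundary, since they too are finite polyhedra [V].

**(E) Smooth topology** [T], [CF, Ch. II], [Bo]. Let $Y$ be a CW complex. The fundamental classes of closed oriented manifolds mapping to $Y$ span $H_*(Y;\mathbb Q)$. Any family of such maps whose classes span $H_*(Y;\mathbb Q)$ generates $\Omega^{SO}_*(Y)\otimes\mathbb Q$ as a module over $\Omega_*^{SO}\otimes\mathbb Q$.

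If $K$ is a compact connected Lie group with maximal torus $T$, then $H_*(BT;\mathbb Q)\to H_*(BK;\mathbb Q)$ is onto. We also use Hirzebruch's signature theorem.

## 3. Formal properties

**Until the last step of §7, $G=\langle g\rangle$ is finite, of order $n$.** Write $\sigma(X)=\operatorname{Sign}(g,X)$, and write $-X$ for $X$ with the opposite orientation.

The next two lemmas are proved as for manifolds. Part (b) of the first is Novikov additivity; compare [AS, §7] and [S].

**Lemma 1.** *The following hold for even-dimensional Witt $G$-spaces.*

*(a) If $X$ is the boundary of a Witt $G$-space $W$, then $\sigma(X)=0$.*

*(b) If a closed space $X$ is the union of $A$ and $B$ along their common boundary, then $\sigma(X)=\sigma(A)+\sigma(B)$.*

*(c) If $X$ is closed and $M$ is a closed smooth $G$-manifold, then $\sigma(X\times M)=\sigma(X)\sigma(M)$.*

*Proof.* Use $\sigma$ also for the trace difference of a representation with an invariant Hermitian form. Let $V$ be such a representation, with nondegenerate form, and let $\Lambda\subset V$ be invariant. If $\Lambda$ is Lagrangian, that is $\Lambda=\Lambda^\perp$, then it projects isomorphically onto both $V_+$ and $V_-$. So $\sigma(V)=0$.

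For general $\Lambda$, put $R=\Lambda\cap\Lambda^\perp$. The triples $(a+b,[a],[b])$ with $a\in\Lambda$ and $b\in\Lambda^\perp$ form an invariant isotropic subspace of the nondegenerate space
$$V\oplus-(\Lambda/R)\oplus-(\Lambda^\perp/R).$$
Its dimension is $\dim V-\dim R$, which is half the total, so it is Lagrangian. Hence
$$\sigma(V)=\sigma(\Lambda)+\sigma(\Lambda^\perp).\tag{3}$$

Now let $\dim X=2m$.

(a) By duality and exactness, the kernel of $IH_m(X)\to IH_m(W)$ is an invariant Lagrangian.

(b) Let $\Lambda$ be the image of $IH_m(A)$ in $IH_m(X)$. By duality for $A$, the space $\Lambda^\perp$ is the kernel of
$$IH_m(X)\to IH_m(X,B)\cong IH_m(A,\partial A).$$
This kernel is the image of $IH_m(B)$. The surjections $IH_m(A)\to\Lambda$ and $IH_m(B)\to\Lambda^\perp$ preserve the forms, so their kernels lie in the radicals. Now apply (3).

(c) Let $\dim M=2m'$. The middle group of $X\times M$ is $\bigoplus_jIH_{m+j}(X)\otimes H_{m'-j}(M)$. The summand $j=0$ carries the tensor product of the two Hermitian forms, because $i^{(m+m')^2}(-1)^{mm'}=i^{m^2}i^{m'^2}$. In its orthogonal complement, the summands with $j>0$ form an invariant Lagrangian. ∎

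**Lemma 2.** *Let $F$ be a closed even-dimensional Witt space.*

*(a) If $F=\partial W$ for a Witt space $W$, and $v\in H^{\mathrm{even}}(W;\mathbb C)$, then $\langle v|_F,L_*(F)\rangle=0$.*

*(b) If $P$ is a closed oriented even-dimensional manifold with Hirzebruch class $L(P)$, and $v\in H^{\mathrm{even}}(P;\mathbb C)$, then*
$$\langle 1\times v,L_*(F\times P)\rangle=\operatorname{Sign}(F)\,\langle v\,L(P),[P]\rangle .$$

*Proof.* By linearity we may assume that $v\times u_r$ is represented by a map $\psi$ as in (D), defined on $W\times S^r$ or on $P\times S^r$ respectively.

In (a), the pairing is the signature of the boundary of the Witt space $\psi^{-1}(p)$, so it vanishes.

In (b), the pairing is $\operatorname{Sign}(F\times\psi^{-1}(p))=\operatorname{Sign}(F)\operatorname{Sign}\psi^{-1}(p)$. The manifold $\psi^{-1}(p)$ has trivial normal bundle in $P\times S^r$ and is dual to $v\times u_r$. By Hirzebruch's theorem its signature is $\langle vL(P),[P]\rangle$. ∎

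## 4. Maps without fixed points

**Lemma 3.** *If $g$ has no fixed point on a closed even-dimensional Witt $G$-space $X$, then $\sigma(X)=0$.*

Nothing is assumed about the fixed sets of the powers of $g$.

*Proof.* Call a $G$-space $U$ *induced* if, for some divisor $d\ge2$ of $n$, there is a locally constant function
$$\varphi:U\to\mathbb Z/d\qquad\text{with}\qquad\varphi(gx)=\varphi(x)+1.$$

An induced Witt space $A$ has $\sigma(A)=0$. Indeed, its middle intersection homology is the orthogonal sum of the groups of the $d$ pieces $\varphi^{-1}(j)$. Choose $g^d$-invariant positive and negative parts in one summand and translate them by $g$. This gives $V_+$ and $V_-$ as sums of $d$ subspaces that $g$ permutes cyclically, so both traces are zero.

Every orbit in $X$ has at least two points, so it has an induced open neighbourhood. Thus $X$ is covered by induced open sets $U_1,\dots,U_k$. We argue by induction on $k$, for all $X$ at once. If $k=0$, then $X$ is empty.

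For $k\ge1$, put $U'=U_1\cup\dots\cup U_{k-1}$. By (A) and averaging, there is an invariant controlled partition of unity $\{f,1-f\}$ subordinate to $\{U_k,U'\}$. Cut $X$ at a regular value $c\in(0,1)$ into
$$A=\{f\ge c\}\subset U_k,\qquad B=\{f\le c\}\subset U'.$$
Since $A$ is induced, additivity gives $\sigma(X)=\sigma(B)$.

Let $\varphi:U_k\to\mathbb Z/d$ be as above. Consider two actions on $B\times\mathbb Z/d$:
$$B_0:\ \ g(x,j)=(gx,\,j),\qquad\qquad B_1:\ \ g(x,j)=(gx,\,j+1).$$
The space $B_0$ consists of $d$ copies of $B$, while $B_1$ is induced. Since $\partial B\subset U_k$, the formula
$$(x,j)\longmapsto(x,\,j+\varphi(x))$$
defines an orientation-preserving equivariant isomorphism $\partial B_0\to\partial B_1$. Glue along it to get the closed Witt $G$-space $X'=B_0\cup-B_1$. By additivity,
$$\sigma(X')=d\,\sigma(B)-0=d\,\sigma(X).$$

The two projections to $B$ combine to an equivariant continuous map $X'\to B\subset U'$. The preimages of $U_1,\dots,U_{k-1}$ are induced open sets that cover $X'$. By induction $\sigma(X')=0$, and so $\sigma(X)=0$. ∎

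This is a geometric counterpart of the localization argument of [ASe]. The virtual $G$-set $d-[\mathbb Z/d]$ takes the place of a character that vanishes on a subgroup but not at $g$.

## 5. Bordism of fixed data

A *datum* $(F,E)$ consists of a Witt space $F$ with trivial action and a Thom–Mather $G$-vector bundle $E$ of the form (1), with $E(\pi)$ oriented and of even rank. The components of $F$ may have different dimensions, but $\dim F+\operatorname{rank}_{\mathbb R}E$ is constant.

Put $-(F,E)=(-F,E)$. A datum *bounds* if it is isomorphic to $(\partial W,\eta|_{\partial W})$ for some datum $(W,\eta)$. For closed even-dimensional $F$, put
$$\ell(F,E)=\langle C(E),L_*(F)\rangle .$$
If $X$ satisfies the hypotheses of the Theorem, write $\ell(X)$ for the value of $\ell$ on its *fixed datum* $(X^g,E)$. We must prove that $\sigma(X)=\ell(X)$.

**Lemma 4.** *If the fixed datum of $X$ bounds, then $\sigma(X)=0=\ell(X)$.*

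*Proof.* Let $(X^g,E)$ be the boundary of $(W,\eta)$. The class $C(E)$ extends over $W$ as $C(\eta)$, so $\ell(X)=0$ by Lemma 2(a).

For $\sigma$ we use the surgery of Conner and Floyd. By (A) and averaging, $\eta$ has an invariant controlled metric. Its disc and sphere bundles $D(\eta)$ and $S(\eta)$ are locally products of $W$ with a manifold. So they are Witt $G$-spaces, once the corner of $D(\eta)$ is straightened in its neighbourhood $S(E)\times[0,1)^2$. Orient $S(\eta)$ so that
$$\partial D(\eta)=D(E)\cup S(\eta).$$
Lemma 1(a) and (b) give $\sigma(D(E))=-\sigma(S(\eta))$.

Write $X=X_0\cup D(E)$, glued along $S(E)$. The closed Witt $G$-space $X_0\cup-S(\eta)$ has no point fixed by $g$. By additivity and Lemma 3,
$$\sigma(X)=\sigma(X_0)-\sigma(S(\eta))=\sigma\big(X_0\cup-S(\eta)\big)=0.\qquad∎$$

For $\lambda=e^{i\theta}$ with $0<\theta\le\pi$ and $\lambda^n=1$, define the datum
$$H_{k,\lambda}=(\mathbb{CP}^k,\mathcal O(-1)),\qquad g\text{ acting on the fibres by }\lambda .$$
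Call a finite product of such data *standard*. The empty product, a point with the zero bundle, is allowed.

**Lemma 5.** *Let $(F,E)$ be a datum with $F$ closed and even-dimensional. There are an integer $N\ge1$, finitely many closed even-dimensional Witt spaces $Y_j$, and standard data $(P_j,\xi_j)$, such that*
$$N\cdot(F,E)\ \sqcup\ -\bigsqcup_jY_j\times(P_j,\xi_j)$$
*bounds.*

*Proof.* We may assume that $F$ is connected.

*Step 1: a controlled classifying map.* The local trivializations of $E$, and the map $g$, respect the control data. So the transition matrices and the local matrices of $g$ are controlled functions on the base. Combining finitely many trivializations with a controlled partition of unity gives a controlled map $\iota:E\to\mathbb R^s$ that is linear and injective on each fibre.

The projections onto the summands $E(\theta)$ are polynomials in $g$. So is the complex structure $J=(g-\cos\theta)/\sin\theta$ on $E(\theta)$ for $\theta<\pi$. Embed the fibres of $E(\pi)$ in $\mathbb R^s$ by $\iota$. Embed the fibres of the other summands complex-linearly in $\mathbb C^s$ by $e\mapsto\iota(e)-i\,\iota(Je)$. We obtain a controlled map and an isomorphism of Thom–Mather $G$-vector bundles
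$$f:F\to\Gamma,\qquad E\cong f^*\gamma .$$
Here $\Gamma$ is the product of an oriented real Grassmannian and some complex Grassmannians, with one factor for each nonzero $E(\theta)$, and $\gamma$ is the sum of the tautological bundles.

The space $\Gamma$ is a closed oriented manifold. The bundle $\gamma$ has structure group $K=SO(2r_\pi)\times\prod_{\theta<\pi}U(r_\theta)$, where $2r_\theta$ is the real rank of $E(\theta)$. The element $g$ acts through the centre of $K$, and so it acts on every vector bundle with this structure group.

*Step 2: a smooth bordism.* Let $T$ be the standard maximal torus of $K$. Then $BT$ is a product of copies of $\mathbb{CP}^\infty$, and its homology is spanned by products of projective spaces. By (E), $H_*(BK;\mathbb Q)$ is therefore spanned by the classifying maps $P\to BK$ of standard data.

By the Künneth theorem and (E) again, $\Omega_*^{SO}(\Gamma\times BK)\otimes\mathbb Q$ is spanned by the products of these maps with maps $Q\to\Gamma$ from closed oriented manifolds. The coefficients from $\Omega^{SO}_*$ are absorbed into $Q$.

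Apply this to the map $\Gamma\to\Gamma\times BK$ given by the identity and the classifying map of $\gamma$. After clearing denominators and torsion, we get a compact oriented manifold $Z$, a map $q:Z\to\Gamma$, and a smooth vector bundle $\zeta$ on $Z$ with structure group $K$, such that
$$\partial Z=N\cdot\Gamma\ \sqcup\ -\bigsqcup_jQ_j\times P_j .$$
On each copy of $\Gamma$ we have $q=\mathrm{id}$ and $\zeta=\gamma$. On $Q_j\times P_j$, the map $q$ factors through a map $q_j:Q_j\to\Gamma$, and $\zeta$ is pulled back from a standard datum $(P_j,\xi_j)$.

*Step 3: pulling it back.* By ordinary transversality, deform each $q_j$ to be smooth and transverse to the restriction of $f$ to every stratum. The identity of $\Gamma$ already has this property. Extend these deformations over $Z$. Then deform $q$, relative to a collar, to have the same property. By (A), the fibre product
$$W=F\times_\Gamma Z=(f\times q)^{-1}(\text{diagonal})\subset F\times Z$$
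is a Witt space of dimension $\dim F+1$. It is oriented because $F$, $Z$ and $\Gamma$ are.

Likewise each $Y_j=F\times_\Gamma Q_j$ is a closed Witt space, of even dimension $\dim F-\dim P_j$. Since $F\times_\Gamma\Gamma=F$, suitable orientations of $W$ and the $Y_j$ give
$$\partial W=N\cdot F\ \sqcup\ -\bigsqcup_jY_j\times P_j .$$
Pull $\zeta$ back by the controlled projection $W\to Z$. The resulting bundle restricts to $f^*\gamma\cong E$ on each copy of $F$, and to the pullback of $\xi_j$ on $Y_j\times P_j$. ∎

## 6. The examples

**Lemma 6.** *For each $H_{k,\lambda}$ there is a closed complex $G$-manifold $M_{k,\lambda}$ whose fixed datum is $n^{k+1}\cdot H_{k,\lambda}$ and which satisfies $\sigma(M_{k,\lambda})=\ell(M_{k,\lambda})$.*

*Proof.* Put $c=\frac{\lambda+1}{\lambda-1}$. Let $\varepsilon_k=1$ for odd $k$ and $\varepsilon_k=0$ for even $k$.

*The curve.* Let $\Sigma\subset\mathbb{CP}^2$ be the Fermat curve with affine equation $u^n+v^n=1$, and let $g(u,v)=(\lambda u,v)$. The fixed points are the $n$ points $(0,v)$ with $v^n=1$, and $u$ is a local coordinate at each of them.

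The holomorphic $1$-forms on $\Sigma$ have the basis
$$u^{a-1}v^{b-n}\,du,\qquad a,b\ge1,\quad a+b\le n-1 .$$
Under Poincaré duality, our Hermitian form becomes $i\int\alpha\wedge\bar\beta$. It is positive on holomorphic forms and negative on their conjugates. The map $g_*$ becomes $(g^{-1})^*$, which multiplies the displayed form by $\lambda^{-a}$. Hence
$$\sigma(\Sigma)=\sum_{a=1}^{n-1}(n-1-a)(\lambda^{-a}-\lambda^a)=\sum_{a=1}^{n-1}(2a-n)\lambda^a=\frac{2n}{\lambda-1}+n=nc .$$

*The blow-up.* On $\Sigma^{k+1}$, the map $g$ has $n^{k+1}$ fixed points, and near each it acts as the scalar $\lambda$. Let $M_{k,\lambda}$ be the blow-up at all of these points. This replaces a ball around each point by the disc bundle of $H_{k,\lambda}$, so the fixed datum is as claimed.

A ball has no middle homology, and for even $k$ neither does the disc bundle. For odd $k$, the middle homology of the disc bundle is spanned by the invariant class of $\mathbb{CP}^{(k+1)/2}$. This submanifold has normal bundle $\mathcal O(1)^{\oplus(k-1)/2}\oplus\mathcal O(-1)$, so its self-intersection is $-1$. By Lemma 1(b) and (c),
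$$\sigma(M_{k,\lambda})=(nc)^{k+1}-n^{k+1}\varepsilon_k=n^{k+1}(c^{k+1}-\varepsilon_k).$$

*The local term.* Let $y=c_1(\mathcal O(1))$, so that $L(\mathbb{CP}^k)=(y/\tanh y)^{k+1}$. Substituting $t=\tanh y$ gives
$$\ell(H_{k,\lambda})=\operatorname*{Res}_{y=0}\ \frac{\lambda e^{-2y}+1}{\lambda e^{-2y}-1}\,\frac{dy}{\tanh^{k+1}y}=\operatorname*{Res}_{t=0}\ \frac{c-t}{(1-ct)(1-t^2)}\,\frac{dt}{t^{k+1}} .$$
Since
$$\frac{c-t}{(1-ct)(1-t^2)}=\frac{c}{1-ct}-\frac{t}{1-t^2},$$
the residue is $c^{k+1}-\varepsilon_k$. ∎

## 7. Proof of the Theorem

**Finite groups.** Let $Y$ be a closed even-dimensional Witt space with trivial action, and let $M$ be a product of manifolds $M_{k,\lambda}$. Both $\sigma$ and $\ell$ are multiplicative on such manifolds: $\sigma$ by Lemma 1(c), and $\ell$ because the classes $C$ and $L$ are multiplicative. Lemmas 1(c), 6 and 2(b) therefore give
$$\sigma(Y\times M)=\operatorname{Sign}(Y)\,\sigma(M)=\operatorname{Sign}(Y)\,\ell(M)=\ell(Y\times M).\tag{4}$$

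Apply Lemma 5 to the fixed datum of $X$. By Lemma 6, every standard datum has a positive multiple that is the fixed datum of such an $M$. So, after replacing $N$ by a multiple, we find a disjoint union $X'$ of spaces $Y\times M$ such that the fixed datum of $N\cdot X\sqcup-X'$ bounds. By Lemma 4 and (4),
$$N\sigma(X)=\sigma(X')=\ell(X')=N\ell(X).$$
This proves (2) when $g$ has finite order.

**Compact groups.** In general $G$ is a compact abelian Lie group, so its elements of finite order are dense. The powers of $g$ are also dense. Hence every $h\in G$ fixes $X^g$ and acts on each $E_F(\theta)$ by a scalar $\chi_\theta(h)$. This scalar is continuous in $h$, with $\chi_\theta(g)=e^{i\theta}$ and $\chi_\pi(h)=\pm1$.

For $h$ close enough to $g$, three things hold.

1. We have $\chi_\pi(h)=-1$, and the other $\chi_\theta(h)$ are distinct and have positive imaginary part. So $h$ defines the same decomposition (1) as $g$, with the same complex structures.
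2. We have $X^h=X^g$. Inside the open tube $E$ this follows from the first point. On the compact complement of the tube $g$ has no fixed point, so neither does $h$.
3. We have $\operatorname{Sign}(h,X)=\operatorname{Sign}(g,X)$. Indeed, a path from $g$ to $h$ in $G$ is a stratum-preserving homotopy, so $h_*=g_*$ on $IH_*(X)$.

For such an $h$ of finite order, the finite case applied to $\langle h\rangle$ shows that $\operatorname{Sign}(g,X)$ equals the right side of (2) with each $e^{i\theta}$ replaced by $\chi_\theta(h)$. That expression is continuous in these scalars as long as they differ from $1$. Letting $h\to g$ through elements of finite order proves (2). ∎

## References

[A] M. Aligholi, *On the conjectural Hodge index theorem for finite quotient spaces of singular varieties*, arXiv:2610.09171.

[ASe] M. F. Atiyah and G. B. Segal, *The index of elliptic operators II*, Ann. of Math. 87 (1968), 531–545.

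[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[B1] M. Banagl, *Topological Invariants of Stratified Spaces*, Springer, 2007.

[B2] M. Banagl, *Equivariant L-classes of Atiyah–Singer–Zagier type for singular spaces*, arXiv:2604.14913.

[BLP] M. Banagl, E. Leichtnam and P. Piazza, *The G-signature theorem on Witt spaces*, arXiv:2511.21586, version of November 2025.

[Bo] A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953), 115–207.

[CSW] S. Cappell, J. Shaneson and S. Weinberger, *Classes topologiques caractéristiques pour les actions de groupes sur les espaces singuliers*, C. R. Acad. Sci. Paris Sér. I 313 (1991), 293–295.

[CF] P. E. Conner and E. E. Floyd, *Differentiable Periodic Maps*, Springer, 1964.

[F] G. Friedman, *Singular Intersection Homology*, Cambridge University Press, 2020.

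[Gi] P. M. Gilmer, *Topological proof of the G-signature theorem for G finite*, Pacific J. Math. 97 (1981), 105–114.

[Go] C. McA. Gordon, *On the G-signature theorem in dimension four*, in *À la recherche de la topologie perdue*, Progr. Math. 62, Birkhäuser, 1986, 159–180.

[GM] M. Goresky and R. MacPherson, *Intersection homology theory*, Topology 19 (1980), 135–162; *Intersection homology II*, Invent. Math. 72 (1983), 77–129.

[M] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012), 475–506.

[R] J. Rosenberg, *The G-signature theorem revisited*, Contemp. Math. 231 (1999), 251–264.

[S] P. H. Siegel, *Witt spaces: a geometric cycle theory for KO-homology at odd primes*, Amer. J. Math. 105 (1983), 1067–1105.

[T] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954), 17–86.

[V] A. Verona, *Stratified Mappings: Structure and Triangulability*, Lecture Notes in Math. 1102, Springer, 1984.
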